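# The exact loss of regularity for transport by vector fields with exponentially integrable strain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruè and Nguyen proved that the transport equation propagates Sobolev regularity, with a loss, if the velocity has exponentially integrable gradient and bounded divergence. We remove the assumption on the divergence, for all times, and require integrability only of the symmetric gradient. We find the exact time up to which $F^\alpha_p$ data remain in $F^s_q$, for all $0<s\le\alpha\le1$ and $0<p,q\le\infty$, both with and without bounded divergence. In each case a single vector field shows that all the thresholds are optimal.

## 1. Introduction

Let $d\ge2$ and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. We write $|x-y|$ for the geodesic distance and $\|A\|$ for the operator norm of a matrix.

Let $f$ be a map from $\mathbb T^d$ to $\mathbb R$ or to $\mathbb T^d$. An *$s$-gradient* of $f$ is a measurable $g:\mathbb T^d\to[0,\infty]$ with
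$$|f(x)-f(y)|\le |x-y|^s\,(g(x)+g(y))\qquad(x\neq y).$$
Let $[f]_{F^s_q}$ be the infimum of $\|g\|_{L^q}$ over all $s$-gradients. Write $f\in F^s_q$ if it is finite. Up to null sets, $F^s_\infty=C^{0,s}$. For $1<q<\infty$ one has $F^1_q=W^{1,q}$, and $W^{s,q}\subset F^s_q\subset W^{s',q}$ for $s'<s<1$; see [H, BN]. We also put
$$f^\#(x)=\sup_{y\ne x}\frac{|f(x)-f(y)|}{|x-y|}.$$

Given a velocity field $b$, let $X_t$ be its flow and $Y_t=X_t^{-1}$. As in [BN], we study the solution $u_t=u_0\circ Y_t$ of $\partial_tu+b\cdot\nabla u=0$.

### Known results

- Bahouri and Chemin [BC] proved estimates with exponentially decaying regularity for log-Lipschitz fields. Clop and Jylhä [CJ] proved Sobolev regularity of the flow for short times when $Db$ is exponentially integrable.

- Bruè and Nguyen [BN, Theorem 1.2] assume $\sup_t\int e^{\beta|Db_t|}<\infty$ and $\operatorname{div}b\in L^\infty$. For $p\ge1$ they show
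$$u_0\in F^\alpha_p\ \Longrightarrow\ u_t\in F^\alpha_q,\qquad \frac1q=\frac1p+\frac{C_1\alpha t}\beta,$$
with an unspecified $C_1=C_1(d)$. They also show $X_t^\#,Y_t^\#\in L^{\beta/(C_1t)}$. For bounded $W^{\alpha,p}$ data they deduce $u_t\in W^{s,p}$ with $s=\alpha/(1+2C_1\alpha pt/\beta)$. Their examples match the order $1/t$, up to constants.

- Ambrosio, Nicolussi Golo and Serra Cassano [ANS] have the best result I know without a divergence bound. For bounded, compactly supported fields with $\iint e^{\beta\|Db\|}<\infty$, the flow is in $W^{1,q}$ if $q>d$ and $t\le\beta(q-d)/q^2$. This forces $t\le\beta/(4d)$. They note that the exponent may not be sharp.

The later works [DMS, BCDJ, DF] concern regularity weaker than any positive order of differentiability.

### New results

Let $S_t=\frac12(Db_t+Db_t^{\mathsf T})$. Our standing assumption is that, for some $\beta>0$,
$$b\in L^1(0,T;W^{1,1}(\mathbb T^d)),\qquad K(t):=\int_{\mathbb T^d}e^{\beta\|S_t\|}\,dx\quad\text{satisfies}\quad \log K\in L^1(0,T).\tag{E}$$
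We treat two cases together, each with its own function $H:\mathbb R\to[1,\infty)$.

- **Case (G):** no further assumption, and $H(w)=|1-w|+(d-1)|w|$.
- **Case (D):** $\operatorname{div}b\in L^1(0,T;L^\infty)$, and $H(w)=\max\{1,\,1-dw\}$.

For $0<s\le\alpha\le1$ and $0<p,q\le\infty$, define
$$w_0=\frac1s\Big(\frac1p-\frac{\alpha-s}{d}\Big),\qquad w_1=\frac1{sq},\qquad t_*=\beta\int_{w_0}^{w_1}\frac{\mathrm dw}{H(w)}.$$
Define $\bar t_*$ in the same way, with $\min\{w_0,1/(\alpha p)\}$ in place of $w_0$. Finally, let
$$t_{\rm flow}=\beta\Big(\frac1d\log\frac1s+\int_0^{1/(sq)}\frac{\mathrm dw}{H(w)}\Big).$$
This is the value of $t_*$ for $(\alpha,p)=(1,\infty)$.

**Theorem 1.** Assume (E) and let $0\le t\le T$. In each of the two cases:

- (a) If $t<t_*$, then $[u_t]_{F^s_q}\le C[u_0]_{F^\alpha_p}$.
- (b) If $t<\bar t_*$, then $[u_t]_{F^s_q}\le C([u_0]_{F^\alpha_p}+\|u_0\|_\infty)$.
- (c) If $t<t_{\rm flow}$, then $X_t,Y_t\in F^s_q$. If moreover $s=1$, then $\|X_t^\#\|_q+\|Y_t^\#\|_q\le C$.

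Here $C$ depends only on $d,\beta,t$, the exponents, $\|\log K\|_{L^1}$ and, in case (D), $\|\operatorname{div}b\|_{L^1L^\infty}$.

For first-order Sobolev spaces we also reach the critical time.

**Theorem 2.** Assume (E). Let $1<q<p\le\infty$ and $t=\beta\int_{1/p}^{1/q}\mathrm dw/H(w)\le T$. Then $\|\nabla u_t\|_q\le C\|\nabla u_0\|_p$. In case (G), and in case (D) with $\operatorname{div}b=0$, one can take $C=(\sup K)^{1/q-1/p}$.

**Theorem 3 (optimality).** In each case there is a field $b$ on $[0,\infty)\times\mathbb T^d$ with $\sup_t\int e^{\beta\|Db_t\|}\le2$, divergence-free in case (D), with the following properties.

- (a) For every $(\alpha,p)$ there is $u_0\in F^\alpha_p$ such that $u_t\notin F^s_q$ for all $s,q,t$ with $t>\max\{t_*,0\}$.
- (b) The same holds with a bounded $u_0$ and with $\bar t_*$ in place of $t_*$.
- (c) Neither $X_t$ nor $Y_t$ is in $F^s_q$ if $t>t_{\rm flow}$.

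**Comparison in case (D).** For $s=\alpha$, the condition $t<t_*$ reads $1/q>1/p+\alpha t/\beta$. So the infimum of the admissible constants $C_1$ in [BN] is exactly $1$, in every dimension.

For bounded data, $q=p$ and $s\ge\alpha-d/p$, the condition is
$$s<\frac{\alpha}{1+\min\{\alpha p,d\}\,t/\beta}.$$
Thus the form of the exponent in [BN] also improves when $\alpha p>d$. For $p=q=\infty$ the condition is $s<\alpha e^{-dt/\beta}$, so one formula contains both the algebraic loss of [BN] and the exponential loss of [BC].

**Comparison in case (G).** Put $\tau=t/\beta$ and $\tau_d=\frac{\log(d-1)}{d-2}$, with $\tau_2=1$. At every positive time, $X_t^\#\in L^q$ for $q<q_*$, and this can fail for $q>q_*$, where
$$\frac1{q_*}=\begin{cases}\dfrac{e^{(d-2)\tau}-1}{d-2}\quad(\text{read as }\tau\text{ if }d=2),&\tau\le\tau_d,\\[2mm] \dfrac{1+(d-1)e^{d(\tau-\tau_d)}}{d},&\tau\ge\tau_d.\end{cases}$$
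The flow is in $W^{1,1}$ for $t<\beta\tau_d$. It can fail to be $BV$ for every $t>\beta\tau_d$, since $BV\subset F^1_q$ for $q<1$. In the plane, a divergence bound gives no gain as long as $sq\ge1$.

The borderline time $t=t_*$ is not decided here outside Theorem 2.

**Methods.** Section 2 uses a time-dependent Lebesgue exponent, as in Gross's proof of hypercontractivity [G] and the losing estimates of Desjardins [D]. That argument does not give the result at integrability exponents below $1$. The main new tool is Lemma 6, a composition inequality valid for all homeomorphisms and all positive exponents. Section 4 uses the truncation method of [H]. The examples are patched from small blocks as in [ACM, BN], but the blocks are different, because they must attain the exact constants.

From now on $\beta=1$; this is achieved by replacing $b(t,x)$ with $\beta b(\beta t,x)$. The hypotheses are invariant under translation and reversal of time.

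## 2. The flow and the Sobolev estimate

We first check that (E) gives a classical flow. Let $f\ge0$ on a probability space and $m=\log\int e^f$. Then $\int(f-m)_+^n\le n!$, and so $\|f\|_n\le C_n+m$.

Korn's and Morrey's inequalities in $L^{d+1}$ give, for a ball $B$ of radius $r$, an antisymmetric matrix $A$ such that
$$|b_t(x)-b_t(y)-A(x-y)|\le Cr\Big(\frac1{|B|}\int_B\|S_t\|^{d+1}\Big)^{\frac1{d+1}}\qquad(x,y\in B).$$
Hence $b_t$ is continuous for a.e. $t$, and for $|x-y|\le1/4$,
$$|(b_t(x)-b_t(y))\cdot(x-y)|\le C|x-y|^2\Big(\log K(t)+\log\frac1{|x-y|}\Big).$$
Korn's inequality on the torus also gives $\|b_t\|_\infty\le C(1+\|b_t\|_1+\log K(t))$.

By the theorems of Carathéodory and Osgood, trajectories exist and are unique in both time directions. The flow maps $X_{\tau,t}$ from time $\tau$ to time $t$ are therefore homeomorphisms.

Spatial mollification increases neither $K(t)$, by Jensen's inequality, nor $\|\operatorname{div}b_t\|_\infty$. The mollified flows converge uniformly, by Arzelà–Ascoli and uniqueness. In case (D) it follows that the flow changes the measure of sets by at most a bounded factor.

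**Lemma 4.** Let $u_0$ be smooth. Let $w'=H(w)$ with $w(0)\ge0$ and $w(t)<1$. Put $\delta(\tau)=0$ in case (G) and $\delta(\tau)=\|\operatorname{div}b_\tau\|_\infty$ in case (D). Then
$$\|\nabla u_t\|_{1/w(t)}\le\|\nabla u_0\|_{1/w(0)}\exp\int_0^t(w'\log K+\delta)\,\mathrm d\tau .$$

*Proof.* By mollification and weak lower semicontinuity we may assume that $b$ is smooth in $x$. By taking a limit we may assume $w(0)>0$.

Write $\nabla u=fe$ with $f\ge0$ and $|e|=1$. Along trajectories $\dot f=-(e\cdot Se)f$, and the Jacobian satisfies $\dot J=(\operatorname{tr}S)J$. If $u_0$ is not constant, let $F=f^{1/w}/\int f^{1/w}$. Differentiating in Lagrangian coordinates gives
$$\frac{\mathrm d}{\mathrm dt}\log\|f\|_{1/w}=-w'\int F\log F+\int F\,(w\operatorname{tr}S-e\cdot Se).$$
Complete $e$ to an orthonormal basis $e,e_2,\dots,e_d$. Then
$$w\operatorname{tr}S-e\cdot Se=(w-1)\,e\cdot Se+w\sum_{i\ge2}e_i\cdot Se_i\le\big(|1-w|+(d-1)w\big)\|S\|.$$
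In case (D) the left side is also at most $\delta+\|S\|$. In both cases, then, the derivative is at most
$$\delta+w'\int F\log\frac{e^{\|S\|}}F\le\delta+w'\log K,$$
by Jensen's inequality. ∎

For a homeomorphism $\Phi$ of $\mathbb T^d$, put
$$\Lambda_\Phi(z)=\sup_{z'\ne z}\max\Big\{\frac{|\Phi z-\Phi z'|}{|z-z'|},\ \frac{|z-z'|}{|\Phi z-\Phi z'|}\Big\}.$$

**Lemma 5.** Assume (E).

- (a) For small $h>0$ there is an exponent $P_h$, depending only on $h$ and $d$, such that $1/P_h=h+O(h^2)$ and $\|\Lambda_\Phi\|_{P_h}\le C$ for every $\Phi=X_{\tau,\tau+h}$.
- (b) All the flow maps send null sets to null sets.
- (c) $[Y_t]_{C^{0,\sigma}}\le C$ for every $0<\sigma<e^{-dt}$.

*Proof.* Let $\Psi=\Phi^{-1}$. Apply Lemma 4 in case (G), with $w(0)=0$, to the data $\cos2\pi x_i$ and $\sin2\pi x_i$, in both time directions. This bounds $\Phi$ and $\Psi$ in $W^{1,r}$, where $1/r=w(h)=h+O(h^2)$. Take $h$ so small that $r>d+1$.

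Morrey's inequality gives $\Phi^\#\le C(M\|D\Phi\|^{d+1})^{1/(d+1)}$, where $M$ is the maximal operator. The same holds for $\Psi$. Hence $\Phi^\#$ and $\Psi^\#$ are bounded in $L^r$.

A homeomorphism in $W^{1,r}$ with $r>d$ sends null sets to null sets and satisfies the change of variables formula [HK, Theorems 4.2 and A.35]. This gives (b) by composition. It also gives
$$\int(\Psi^\#\circ\Phi)^{r-d}=\int(\Psi^\#)^{r-d}\,|\det D\Psi|\le\int(\Psi^\#)^r.$$
Since $\Lambda_\Phi=\max\{\Phi^\#,\Psi^\#\circ\Phi\}$, (a) holds with $P_h=r-d$.

For (c), write $Y_t$ as a composition of $N$ such maps, with $h=t/N$. It is Hölder with exponent $(1-d/r)^N$, which tends to $e^{-dt}$ as $N\to\infty$. ∎

**Proof of Theorem 2.** Apply Lemma 4, with $w(0)=1/p$, to mollifications of $u_0$. By Lemma 5(b), the corresponding solutions converge to $u_t$ almost everywhere. Since $q>1$, the Poincaré inequality and weak compactness finish the proof. ∎

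## 3. A composition inequality

Let $E\subset\mathbb T^d$ be open. Put $\delta_E=\operatorname{dist}(\cdot,\mathbb T^d\setminus E)$, with $\delta_E\equiv\infty$ if $E=\mathbb T^d$. For a continuous map $Z:\mathbb T^d\to\mathbb T^d$, define the lower semicontinuous function
$$G^E_Z(x)=\sup_{y\ne x}\frac{\min\{|Zx-Zy|,\ \delta_E(Zx)/2\}}{|x-y|}.$$
Directly from the definition,
$$G^E_{\rm id}=\mathbf 1_E,\qquad G_Z^{\mathbb T^d}=Z^\#,\qquad G^E_Z\le Z^\#\,\mathbf 1_{Z^{-1}(E)}.\tag{1}$$

**Lemma 6.** Let $\Phi$ be any homeomorphism of $\mathbb T^d$ with $\Lambda=\Lambda_\Phi$ finite a.e., and let $\Psi=\Phi^{-1}$. For all $Q,\lambda\in(0,\infty)$,
$$\lambda^Q\,\big|\{G^E_{Z\circ\Psi}>\lambda\}\big|\le C_{d,Q}\int\Lambda^{|Q-1|+d-1}\,(G^E_Z)^Q .$$

Estimating the stretching and the change of volume separately would give the power $Q+d$. The smaller power is what makes Theorem 1 sharp.

*Proof.* We repeatedly use a consequence of the triangle inequality:

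> $(*)$ If a map $f$ sends two points of a closed ball of radius $\rho$ to points at distance at least $\theta$, then for every $\zeta$ in the ball there is $\zeta'$ with $|\zeta-\zeta'|\le2\rho$ and $|f\zeta-f\zeta'|\ge\theta/2$.

Fix $x$ with $G^E_{Z\circ\Psi}(x)>\lambda$, and let $z=\Psi x$. There is $y\ne x$ with
$$\theta:=\min\{|Zz-Z\Psi y|,\ \delta_E(Zz)/2\}>\lambda|x-y|.$$
The compact set $\Gamma=\{\zeta:|Z\zeta-Zz|\ge\theta\}$ contains $\Psi y$ but not $z$. Put
$$R=\operatorname{dist}(z,\Gamma),\qquad r=\operatorname{dist}(x,\Phi\Gamma),\qquad U=B(z,R)\cap\Psi(B(x,2r)).$$
Then $R>0$ and $0<r<\theta/\lambda$. Choose $z_1\in\Gamma$ with $|z-z_1|=R$, and $x_1\in\Phi\Gamma$ with $|x-x_1|=r$. Note that $|x-\Phi z_1|\ge r$ and $|z-\Psi x_1|\ge R$.

*Step 1: pointwise bounds on $U$.* If $\zeta\in B(z,R)$, then $\zeta\notin\Gamma$, so $\delta_E(Z\zeta)\ge\delta_E(Zz)-\theta\ge\theta$. Apply $(*)$ to the pair $z,z_1$, first with $f=Z$ and then with $f=\Phi$. We get
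$$G_Z^E\ge\frac{\theta}{4R}\ge\frac{\lambda r}{4R}\quad\text{and}\quad\Lambda\ge\frac r{4R}\qquad\text{on }B(z,R).\tag{2}$$
If $\zeta\in\Psi(B(x,2r))$, then one of the points $z,\Psi x_1$ is at distance at least $R/2$ from $\zeta$. Its image under $\Phi$ is within $3r$ of $\Phi\zeta$. Hence $\Lambda(\zeta)\ge R/(6r)$.

On $U$ we therefore have $(R/r)^{Q-1}\le(6\Lambda)^{|Q-1|}$. With (2), this gives
$$\lambda^Q\,\frac rR\le C\,\Lambda^{|Q-1|}(G_Z^E)^Q\qquad\text{on }U.\tag{3}$$

*Step 2: $U$ contains a tube.* We claim that
$$\int_U\Lambda^{d-1}\ge c\,R\,r^{d-1}.\tag{4}$$
The image under $\Psi$ of a minimizing geodesic from $x$ to $x_1$ joins $z$ to a point at distance at least $R$ from $z$. Let $\Sigma$ be the part of this curve in $\overline B(z,R/2)$. The function $|\cdot-z|$ maps $\Sigma$ onto $[0,R/2]$. For $\zeta\in\Sigma$, put
$$\rho(\zeta)=\min\big\{R/2,\ \operatorname{dist}\big(\zeta,\mathbb T^d\setminus\Psi(B(x,2r))\big)\big\}>0 .$$

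The ball $B(\zeta,\rho(\zeta))$ lies in $U$, and $\Lambda\ge r/(8\rho(\zeta))$ on it. Indeed, if $\rho(\zeta)=R/2$, this is (2). Otherwise some $\zeta'$ with $|\zeta-\zeta'|=\rho(\zeta)$ has $|\Phi\zeta'-x|\ge2r$. Since $|\Phi\zeta-x|\le r$, the bound follows from $(*)$.

By the $5r$-covering lemma there are disjoint balls $B(\zeta_i,\rho_i)$ of this family whose fivefold enlargements cover $\Sigma$. Thus $\sum_i10\rho_i\ge R/2$, and
$$\int_U\Lambda^{d-1}\ge c\sum_i\rho_i^d\,(r/\rho_i)^{d-1}\ge c\,R\,r^{d-1}.$$

*Step 3: covering.* By (3) and (4),
$$\lambda^Qr^d\le C\int_{\Psi(B(x,2r))}\Lambda^{|Q-1|+d-1}(G_Z^E)^Q .$$
The balls $B(x,2r)$, with $r=r(x)$, cover the level set. Select a disjoint subfamily whose fivefold enlargements still cover it. The images of the selected balls under $\Psi$ are disjoint, so summing proves the lemma. ∎

**Proposition 7.** Let $0\le w^-<w^+$ and $t<\int_{w^-}^{w^+}\mathrm dw/H(w)$. For every nonempty open set $E$,
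$$\|G^E_{Y_t}\|_{1/w^+}\le C|E|^{w^-},$$
with $C$ independent of $E$.

*Proof.* By (1) we may assume $t>0$. Let $h=t/N$ and $\Phi_j=X_{jh,(j+1)h}$. Write $\Lambda_j=\Lambda_{\Phi_j}$ and $G_j=G^E_{Y_{jh}}$. Note that $Y_{(j+1)h}=Y_{jh}\circ\Phi_j^{-1}$.

*Case (G).* Choose $v<w^+$ and $\eta>0$ with $(1+\eta)t<\int_{w^-}^v\mathrm dw/H$. Put $\kappa=(1+\eta)h$ and define
$$v_N=v,\qquad v_j=v_{j+1}-\kappa H(v_{j+1}).$$
This is Euler's scheme for $w'=-H(w)$ over a time $(1+\eta)t$, and $H$ is Lipschitz. So we can fix $N$ so large that $v_0>w^-$ and $1/P_h<\kappa$. In particular all $v_j$ are positive.

Apply Lemma 6 with $Q=1/v_{j+1}$, for which $|Q-1|+d-1=QH(v_{j+1})$. With Hölder's inequality, it gives
$$\|G_{j+1}\|_{L^{Q,\infty}}\le C\big\|\Lambda_j^{H(v_{j+1})}G_j\big\|_Q\le C\|\Lambda_j\|_{P_h}^{H(v_{j+1})}\|G_j\|_P,$$
where $1/P=v_{j+1}-H(v_{j+1})/P_h>v_j$. Since the torus has finite measure, $\|G_j\|_P\le C\|G_j\|_{L^{1/v_j,\infty}}$. Iterating and using Lemma 5(a), we obtain
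$$\|G_N\|_{1/w^+}\le C\|G_N\|_{L^{1/v,\infty}}\le C\|\mathbf 1_E\|_{L^{1/v_0,\infty}}=C|E|^{v_0}\le C|E|^{w^-}.$$

*Case (D).* Here $t<w^+-w^-$. Fix $N$ so large that $N/P_h<w^+-w^-$. We have
$$Y_t^\#\circ X_t\le\prod_{j<N}\Lambda_j\circ X_{jh},$$
and the flow changes measures by a bounded factor. Hölder's inequality therefore gives $\|Y_t^\#\|_{P_h/N}\le C$. By (1),
$$\|G^E_{Y_t}\|_{1/w^+}\le\|Y_t^\#\|_{1/(w^+-w^-)}\,|X_t(E)|^{w^-}\le C|E|^{w^-}.\qquad∎$$

## 4. Proof of Theorem 1

Put $\gamma=\alpha-d/p$, so that $sdw_0=s-\gamma$. By homogeneity, assume that $u_0$ has an $\alpha$-gradient $g$ with $\|g\|_p\le1$. By Lemma 5(b), null sets can be ignored.

**Decomposition for $p<\infty$.** For $k\ge1$, let $E_k$ be the complement of the closure of $\{g\le2^k\}$. Then
$$|E_k|\le2^{-kp}<1,\qquad\text{and hence}\qquad\delta_{E_k}\le C2^{-kp/d}.$$
By McShane's theorem, the restriction of $u_0$ to $\{g\le2^k\}$ has an extension $U_k$ with $\alpha$-Hölder constant $2^{k+1}$. Let $f_k=U_{k+1}-U_k$. Then
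$$u_0=U_1+\sum_{k\ge1}f_k\qquad\text{on }\{g<\infty\}.$$
The function $f_k$ vanishes outside $E_k$ and has $\alpha$-Hölder constant at most $2^{k+3}$. Therefore
$$|f_k(\xi)-f_k(\zeta)|\le C2^k\Big(\min\{|\xi-\zeta|,\tfrac12\delta_{E_k}(\xi)\}^\alpha+\min\{|\xi-\zeta|,\tfrac12\delta_{E_k}(\zeta)\}^\alpha\Big).\tag{5}$$

**Part (a) when $w_0\ge0$.** Proposition 7 with $E=\mathbb T^d$ gives $\|Y_t^\#\|_{sq}\le C$. If $p=\infty$, then necessarily $s=\alpha$, and $2(Y_t^\#)^s$ is an $s$-gradient of $u_t$, as required.

Let $p<\infty$. In (5), bound each $\min\{\cdots\}^\alpha$ by $C2^{-kp(\alpha-s)/d}\min\{\cdots\}^s$. Since $1-p(\alpha-s)/d=psw_0$, an $s$-gradient of $u_t$ is
$$C(Y_t^\#)^s+C\sum_{k\ge1}2^{kpsw_0}\big(G^{E_k}_{Y_t}\big)^s .$$
Choose $w>w_0$ with $t<\int_w^{w_1}\mathrm dv/H(v)$. By Proposition 7, the $k$-th term has $L^q$ quasi-norm at most $C2^{-kps(w-w_0)}$. Hence the series converges in $L^q$.

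**Part (a) when $w_0<0$.** Now $\gamma>s$, and $[u_0]_{C^{0,\gamma}}\le C$. This is immediate for $p=\infty$. For $p<\infty$ it follows from (5), because
$$\sum_k2^k\min\{r,2^{-kp/d}\}^\alpha\le Cr^\gamma .$$
By Lemma 5(c), $[u_\tau]_{C^{0,s}}\le C$ whenever
$$\tau<\tau_0:=\frac1d\log\frac\gamma s=\int_{w_0}^0\frac{\mathrm dw}{H(w)}.$$
If $t<\tau_0$, we are done. Otherwise choose $\tau\in(0,\tau_0)$ with $t-\tau<\int_0^{w_1}\mathrm dw/H$. Apply the previous case, starting at time $\tau$, with $(s,\infty)$ in place of $(\alpha,p)$.

**Part (b).** The function $(2\|u_0\|_\infty)^{1-s/\alpha}g^{s/\alpha}$ is an $s$-gradient of $u_0$, so $u_0\in F^s_{\alpha p/s}$. For this space of data, the lower limit in the integral defining $t_*$ is $1/(\alpha p)$. Apply (a) to whichever of the two spaces gives the smaller lower limit.

**Part (c).** Apply (a) to the data $\cos2\pi x_i$ and $\sin2\pi x_i$, and apply Proposition 7 to $E=\mathbb T^d$. This proves the claims for $Y_t$. Reversing time gives those for $X_t$. ∎

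## 5. Proof of Theorem 3

Call a triple $(w^-,w^+,T)$ *admissible* if $w^-<w^+$, $w^+\ge0$ and $T>\int_{w^-}^{w^+}\mathrm dw/H$. Write $B_r=B(0,r)\subset\mathbb R^d$.

**Lemma 8.** Fix an admissible triple. For small $\varepsilon>0$ there is a field $b^\varepsilon$ on $[0,T]\times\mathbb R^d$, smooth in $x$, piecewise constant in $t$, and divergence-free in case (D), with the following properties.

- (i) As $\varepsilon\to0$, the support of $b^\varepsilon$ shrinks to the origin, and $\sup_t\int(e^{\|Db^\varepsilon_t\|}-1)\to0$.
- (ii) Let $y_t$ be the first component of $Y_t$. The set $X_T(B_\varepsilon)$ contains finitely many disjoint balls, of common radius $\rho$ and total volume $V$, on which $\nabla y_T=Le_1$, where
$$L\rho\gtrsim\varepsilon,\qquad V^{w^+}/\rho\gtrsim\varepsilon^{dw^--1}.$$

The implicit constants do not depend on $\varepsilon$.

The idea is to alternate strong linear strains with rotations of small balls. The strains cycle through the coordinate directions, so the region containing the balls becomes round again after each cycle. The rotations keep $\nabla y$ aligned with the direction being compressed.

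*Proof.* **Parameters.** Choose $\eta\in(0,1)$ with $(1-\eta)^2T>\int_{w^-}^{w^+}\mathrm dw/H$. Put $h=T/N$ and $\kappa=(1-\eta)^2h$, and define
$$v_N=w^+,\qquad v_j=v_{j+1}-\kappa H(v_{j+1}).$$
Fix $N$ so large that $dh<\eta^2$ and $v_0<w^-$. The latter is possible by convergence of Euler's scheme.

Assign to step $j$ a type and a pair $(a_j,k_j)$ as follows. In every row, $H(v_{j+1})=a_j+k_jv_{j+1}$.

| Type | Condition | $(a_j,k_j)$ |
|---|---|---|
| I | $v_{j+1}<0$ | $(1,-d)$ |
| II | case (D), $v_{j+1}\ge0$ | $(1,0)$ |
| II | case (G), $0\le v_{j+1}\le1$ | $(1,d-2)$ |
| III | case (G), $v_{j+1}>1$ | $(-1,d)$ |

Since $v_j$ increases, the steps of type I come first. Set $\ell_0=\log(1/\varepsilon)$, $m_0=d\ell_0$, and
$$\sigma_j=\kappa m_j,\qquad\ell_{j+1}=\ell_j+a_j\sigma_j,\qquad m_{j+1}=m_j-k_j\sigma_j.$$
As $d\kappa<1$, each $m_j$ is a fixed positive multiple of $\log(1/\varepsilon)$. Substitution gives the conservation law
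$$\ell_{j+1}-v_{j+1}m_{j+1}=\ell_j-v_jm_j.\tag{6}$$

**Linear motions.** Let $\|A\|\le1$. There is $b_A\in C_c^\infty(\mathbb R^d)$ with $b_A(x)=Ax$ on $B_1$ and $\|Db_A\|\le1+\eta$, which is divergence-free if $\operatorname{tr}A=0$.

To construct it, let $\chi(x)=\psi(\vartheta\log|x|)$. Here $\psi:\mathbb R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. If $\operatorname{tr}A\ne0$, take $b_A=\chi Ax$. If $\operatorname{tr}A=0$, take
$$(b_A)_i=\sum_l\partial_l(\chi W_{il}),\qquad W_{il}=\tfrac1d\big((Ax)_ix_l-x_i(Ax)_l\big).$$
The matrix $W$ is antisymmetric and $\sum_l\partial_lW_{il}=(Ax)_i$. In both cases $Db_A=\chi A+O(\vartheta)$, so a small $\vartheta$ suffices.

In step $j$, put $\mu_j=(1-\eta)m_j$ and $R_j=e^{\sigma_j-m_j/d}$. To *apply $e^{\sigma A}$* means to run the field $\mu_jR_j\,b_A(x/R_j)$ for a time $\sigma/\mu_j$.

The values of $\sigma$ used in step $j$ will add up to $\sigma_j$, so these motions take a total time $(1-\eta)h$. The successive linear images of $B_{e^{-m_j/d}}$ stay in $B_{R_j}$, where the field is exactly linear. Moreover $R_j\to0$ as $\varepsilon\to0$, and during these motions
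$$\int(e^{\|Db^\varepsilon\|}-1)\le CR_j^d\,e^{(1-\eta^2)m_j}=Ce^{-(\eta^2-d\kappa)m_j}\to0.\tag{7}$$

**Rotations.** Given a ball $B(x_0,r)$, we can rotate $B(x_0,r/2)$ rigidly by a right angle in any coordinate plane, in time $\eta h/d$. We use a field $\varphi(|x-x_0|/r)\,J(x-x_0)$, with $J$ antisymmetric and $\varphi$ a fixed cutoff.

This field is divergence-free and supported in $B(x_0,r)$. Its Lipschitz constant does not depend on $r$ or $\varepsilon$. We use such fields simultaneously in disjoint balls inside $B_{R_j}$, so then $\int(e^{\|Db^\varepsilon\|}-1)\le CR_j^d\to0$. Together with (7), this proves (i). During unused time the field is zero.

**Induction.** We arrange that at time $jh$ there is a finite family of disjoint balls, called *cells*, such that:

- the cells lie in $X_{jh}(B_\varepsilon)\cap B_{e^{-m_j/d}}$;
- they have a common radius comparable to $e^{-\ell_j}$, and total volume $\gtrsim e^{-m_j}$;
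- $\nabla y_{jh}=e^{\ell_j-\ell_0}e_1$ on each cell.

For $j=0$, take the single cell $B_\varepsilon$.

*Type I.* Here the only cell is $B_{e^{-\ell_j}}$, and $m_j=d\ell_j$. Apply $e^{\sigma_jA}$ with $A=\operatorname{diag}(-1,\frac1{d-1},\dots,\frac1{d-1})$. This multiplies $\nabla y$ by $e^{\sigma_j}$. The image of the cell contains $B_{e^{-\ell_{j+1}}}$, which we keep as the new cell. Again $m_{j+1}=d\ell_{j+1}$.

*Type II.* Let $A_i$ be the diagonal matrix with entry $-1$ in position $i$ and $(k_j+1)/(d-1)\in(0,1]$ elsewhere. Then
$$\|A_i\|=1,\qquad\operatorname{tr}A_i=k_j,\qquad\sum_{i=1}^dA_i=k_jI.$$
For $i=1,\dots,d$ in turn, perform the following three operations. At the start of round $i$, the gradient on the cells is a positive multiple of $e_i$.

1. Apply $e^{\sigma_jA_i/d}$. The gradient is multiplied by $e^{\sigma_j/d}$. A cell of radius $r$ becomes an ellipsoid with shortest semi-axis $r'=re^{-\sigma_j/d}$.

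2. In each ellipsoid, choose disjoint balls of radius $r'/2$ filling at least a fraction $4^{-d}$ of its volume. As centres, take a maximal $r'$-separated subset of the concentric ellipsoid of half the size.

3. In each of these balls, rotate the concentric ball of half the radius so that $e_i$ goes to $e_{i+1}$, where $e_{d+1}=e_1$. The rotated balls are the new cells.

After $d$ rounds the gradient is again parallel to $e_1$ and has been multiplied by $e^{\sigma_j}$. The radius has been multiplied by $4^{-d}e^{-\sigma_j}$, and the total volume by at least $c_de^{k_j\sigma_j}$.

In each round the new cells lie in the linear images of the old ones. The product of the $d$ linear maps is $e^{k_j\sigma_j/d}I$. Hence the final cells lie in $B_{e^{-m_{j+1}/d}}$.

*Type III.* Apply $e^{\sigma_jI}$ and keep the images of all the cells.

This completes the induction. In case (D) all the matrices used are trace-free. At time $T$ we have $L=e^{\ell_N-\ell_0}$, and $\rho$ is comparable to $e^{-\ell_N}$, so $L\rho\gtrsim\varepsilon$. By (6),
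$$V^{w^+}/\rho\gtrsim e^{\ell_N-v_Nm_N}=e^{\ell_0-v_0m_0}=\varepsilon^{dv_0-1}\ge\varepsilon^{dw^--1}.\qquad∎$$

### The field

List the rational admissible triples as $(w_n^-,w_n^+,T_n)$, $n\ge1$, with each triple repeated infinitely often. Choose pairwise disjoint balls $D_n,D_n'$ in $B_{1/4}\subset\mathbb T^d$, where $D_n$ and $D_n'$ have equal radii. Let $x_n$ be the centre of $D_n$.

Let $b^n$ be the field of Lemma 8 for the $n$-th triple, centred at $x_n$ and extended by zero for $t>T_n$. Take $\varepsilon_n\le2^{-n^2}$ so small that $D_n$ contains $B(x_n,2\varepsilon_n)$ and the support of $b^n$, and that
$$\sup_t\int(e^{\|Db_t^n\|}-1)\le2^{-n-1}.$$
In $D_n'$ place a translate of the reversed field $-b^n(T_n-t,\cdot)$, also extended by zero.

Let $b$ be the sum of all these fields. The sum converges in $L^\infty_tW^{1,1}_x$, and $\int e^{\|Db_t\|}\le2$. By uniqueness, the flow of $b$ in $D_n$ is the flow of $b^n$.

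### Part (a)

Let $\gamma=\alpha-d/p$. Choose $\phi\in C_c^\infty(B_2)$ with $\phi(x)=x\cdot e_1$ on $B_1$, and set
$$u_0(x)=\sum_n2^{-n}\varepsilon_n^\gamma\,\phi\Big(\frac{x-x_n}{\varepsilon_n}\Big).$$
This function has the $\alpha$-gradient
$$C\sum_n2^{-n}\varepsilon_n^{-d/p}\,\mathbf 1_{B(x_n,2\varepsilon_n)}\in L^p.\tag{8}$$

Let $t>\max\{t_*,0\}$. There is a rational admissible triple with $w^-<w_0$, $w^+\ge w_1$ and $T<t$. (If $w_0>w_1$, take both $w^\pm$ close to $w_1$.) Consider the infinitely many $n$ carrying this triple. On the final cells of block $n$, the function $u_t$ is affine with gradient $2^{-n}\varepsilon_n^{\gamma-1}Le_1$.

Let $g$ be an $s$-gradient of $u_t$. For $x$ within $\rho/2$ of the centre of a cell,
$$g(x)+g(x+\tfrac\rho2e_1)\gtrsim2^{-n}\varepsilon_n^{\gamma-1}L\rho^{1-s}.$$
Since $V\le1$, we have $V^{1/q}\ge V^{sw^+}$. Lemma 8(ii) and the identity $sdw_0=s-\gamma$ now give
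$$\|g\|_q\gtrsim2^{-n}\varepsilon_n^{\gamma-1}L\rho^{1-s}V^{1/q}\gtrsim2^{-n}\varepsilon_n^\gamma\big(V^{w^+}/\rho\big)^s\gtrsim2^{-n}\varepsilon_n^{-sd(w_0-w^-)}.\tag{9}$$
The constants do not depend on $n$, because the triple is fixed. The right side tends to infinity, so $u_t\notin F^s_q$.

### Part (b)

If $\alpha p\ge d$, the datum above is bounded and $\bar t_*=t_*$. If $\alpha p<d$, then $\min\{w_0,1/(\alpha p)\}=1/(\alpha p)$. In that case let $\lambda_n=\varepsilon_n^{d/(\alpha p)}$, choose $\phi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and set
$$u_0(x)=\sum_n2^{-n}\phi\Big(\frac{x-x_n}{\varepsilon_n}\Big)\sin\frac{(x-x_n)\cdot e_1}{\lambda_n}.$$
This function is bounded, and (8) is again an $\alpha$-gradient. For $t>\max\{\bar t_*,0\}$, choose the triple as before, now with $w^-<1/(\alpha p)$.

On each final cell, $u_t$ is a sine wave of amplitude $2^{-n}$ and half-period $\pi\lambda_n/L=o(\rho)$. Comparing points half a period apart gives
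$$\|g\|_q\gtrsim2^{-n}(L/\lambda_n)^sV^{1/q}\gtrsim2^{-n}\varepsilon_n^{-sd\,(1/(\alpha p)-w^-)}\to\infty .$$

### Part (c)

Take $(\alpha,p)=(1,\infty)$, so that $\gamma=1$ and $t_*=t_{\rm flow}$. On the final cells in $D_n$, the first component of $Y_t$ has gradient $Le_1$. So (9) applies to every $s$-gradient of $Y_t$.

For $t\ge T_n$, the map $X_t$ on $D_n'$ is a translate of the map $Y_t$ on $D_n$. Hence the same argument applies to $X_t$. ∎

## 6. An explicit rate for the two-dimensional Euler equation

Because (E) involves only the strain, the unspecified constant in [BN, Theorem 3.1] can be replaced by an explicit one. I do not claim that it is optimal for the Euler equation.

**Corollary 9.** Let $\omega$ be a Yudovich solution on $\mathbb T^2$, and let $\Omega=\operatorname{ess\,sup}\omega_0-\operatorname{ess\,inf}\omega_0>0$. Then $X_t^\#,Y_t^\#\in L^q$ for $q<4/(\Omega t)$. If $\omega_0\in F^\alpha_p$ and $s\le\alpha$, then
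$$\omega_t\in F^s_q\qquad\text{whenever}\qquad\frac1{sq}>\frac1{\alpha p}+\frac{\Omega t}4 .$$

*Proof.* Let $\mathcal B$ be the Beurling transform and $\mathbb D$ the unit disc. Astala, Iwaniec, Prause and Saksman [AIPS] proved that
$$\int_{\mathbb D}(1-|\mu|)\,e^{|\mu|}\,|e^{\mathcal B\mu}|\le\pi\qquad\text{whenever }|\mu|\le\mathbf 1_{\mathbb D}.$$
Apply this to $k'e^{i\theta}\mu$, with $k<k'<1$ and finitely many angles $\theta$. It gives $\int_{\mathbb D}e^{k|\mathcal B\mu|}\le C_k$ for every $k<1$.

Up to a constant vector, $b=\nabla^\perp\psi$ with $\Delta\psi=\omega$. A direct computation gives $\|S\|=2|\partial_z^2\psi|$. There is a constant $c$ with $|\omega_t-c|\le\Omega/2$ for all $t$. The function
$$4\partial_z^2\psi-\mathcal B\big((\omega-c)\mathbf 1_{\mathbb D}\big)$$
is holomorphic in $\mathbb D$, with $L^2(\mathbb D)$ norm at most $C\Omega$. It is therefore bounded by $C\Omega$ on the square $[-\frac12,\frac12]^2$.

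On that square we thus have $\|S\|\le\frac\Omega4|\mathcal B\mu|+C\Omega$ for some $\mu$ with $|\mu|\le\mathbf 1_{\mathbb D}$. So (E) holds for every $\beta<4/\Omega$. Apply Theorem 1(b) and (c) in case (D). ∎
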